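# Hamming graphs and a larger exponent for constructive off-diagonal Ramsey bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $s$, the best known constructive bound on the Ramsey number $R(s,t)$ is Verbeken's $R(s,t)\ge t^{(1/2+o(1))s/\log_2 s}$. We raise the leading constant from $1/2$ to $1/(2\ln 2)=0.7213\ldots$. Our $N$-vertex graphs are constructed deterministically in time polynomial in $N$. Each has a description of $O(\log N)$ bits from which adjacency is decided in polylogarithmic time. In the stricter model where the set-up must also take polylogarithmic time, we improve Verbeken's exponent slightly for every $s\ge16$.

## 1. Introduction

Throughout, $s$ is fixed and $t\to\infty$. Implied constants may depend on the fixed parameters. A graph on $N$ vertices with no $s$-clique and no independent set of size $t$ *witnesses* $R(s,t)>N$. We use two standard notions of construction.

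- A family of graphs is *polynomial-time constructible* if a deterministic algorithm outputs the $N$-vertex graph in time $N^{O(1)}$, as in [PR].
- It is *strongly explicit* if a deterministic algorithm decides adjacency from two vertex indices in time $(\log N)^{O(1)}$, including all set-up.

### Previous results

Bradač [B] proved non-constructively that $R(s,t)=t^{s-1+o(1)}$. The known constructive exponents are smaller. Kostochka, Pudlák and Rödl [KPR] obtained exponent $2$ for $s=6$. Alon and Pudlák [AP] obtained $\Omega(\sqrt{\log s/\log\log s})$ and asked for $\Omega(s)$. Ihringer and Mattheus [IM] obtained $(1-o(1))\log_2 s/\log_2\log_2 s$.

To my knowledge, the best bound for $s\ge16$, under either notion, is due to Verbeken [V]. For $3\le d\le s$ put
$$\mu_{s,d}=\frac{s(d-1)-\binom d2}{s-1}=\frac{(d-1)(2s-d)}{2(s-1)}.$$
Let $k=\lceil\log_2s\rceil$, and let $\rho_{s,d}$ be the root in $(d-1,d]$ of
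$$x^k-dx^{k-1}+\bigl(d-1-\lceil\mu_{s,d}\rceil\bigr)=0. \tag{1}$$
The main theorem of [V] gives strongly explicit graphs witnessing $R(s,t)=\Omega(t^{E_{\rm F}(s)})$, where
$$E_{\rm F}(s)=\max_{3\le d\le s}\frac{\mu_{s,d}}{\log_2\rho_{s,d}}\sim\frac{s}{2\log_2 s}\qquad(s\to\infty).$$
For example, $E_{\rm F}(16)=2.0539\ldots$.

### New results

**Theorem 1.** Fix $s\ge3$ and a rational number $0<c\le1$, and put
$$E(s,c)=\frac{(s-2)(1-2c/3)}{2\ln(2\sqrt e\,s/c)}.$$
For all large $t$ there is a polynomial-time constructible graph on $N\ge t^{E(s,c)}$ vertices with no $s$-clique and no independent set of size $t$. The algorithm also outputs a string of $O(\log N)$ bits, given which adjacency is decided in time $(\log N)^{O(1)}$.

With $c=1/\lceil\ln s\rceil$, as $s\to\infty$,
$$E(s,c)=\frac{s}{2(\ln s+\ln\ln s+O(1))},\qquad\text{so}\qquad \frac{E(s,c)}{E_{\rm F}(s)}\to\frac1{\ln2}=1.4426\ldots.$$
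Moreover, $E(s,1/10)>E_{\rm F}(s)$ for every $s\ge10^6$.

**Theorem 2.** Let $(2s+4)/3\le d\le s$ and $\sigma_d=(d+\sqrt{d^2-4})/2$. Strongly explicit graphs witness
$$R(s,t)=\Omega\bigl(t^{\mu_{s,d}/\log_2\sigma_d}\bigr).$$
For every $s\ge16$, some admissible $d$ gives an exponent strictly larger than $E_{\rm F}(s)$. For example, $d=13$ gives $R(16,t)=\Omega(t^{2.0586})$.

Theorem 1 improves the leading constant, but it is not strongly explicit: finding the short description takes time polynomial in $N$. Theorem 2 has exactly the explicitness of [V], but its gain is small. Neither theorem reaches the exponent $\Omega(s)$ asked for in [AP].

### The idea of Theorem 1

Start with a host graph of edge density $p$ whose independence number is already known to be small. Then keep about $p^{-s/2}$ vertices spanning no $s$-clique.

In [V] the host consists of point–hyperplane flags, and a rank argument bounds its independence number by about $(1/p)^{\log_2s}$. The exponent in [V] already matches the first-moment count for randomly chosen flags [V, §1.4], so derandomizing that count gains nothing.

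We use a different host, a threshold graph on the Hamming cube. Its independent sets are error-correcting codes. The linear programming bound for codes limits them to $(1/p)^{(1+o(1))\ln s}$, which replaces $\log_2s$ by $\ln s$.

Random sampling from a host with a rank bound is used in [AS, HMMW]. Inner-product threshold graphs give non-constructive Ramsey bounds in [MSX]. Searching a small sample space for a Ramsey graph is an idea of Naor [N].

## 2. Proof of Theorem 1

Let $H(x)=-x\ln x-(1-x)\ln(1-x)$. We use the first linear programming bound.

**Theorem A** (McEliece, Rodemich, Rumsey and Welch [MRRW]). Fix $0<\delta<1/2$. As $n\to\infty$, every binary code of length $n$ and minimum distance at least $\delta n$ has at most
$$\exp\Bigl(nH\bigl(\tfrac12-\sqrt{\delta(1-\delta)}\bigr)+o(n)\Bigr)$$
words.

Put
$$\varepsilon=\frac c{s-1},\qquad I=\frac{c-\ln(1+c)}2,\qquad J=H\Bigl(\frac{1-\sqrt{1-\varepsilon^2}}2\Bigr).$$

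### The graphs

Fix a polynomial basis of $\mathbb F_{2^n}$ over $\mathbb F_2$. Replacing each coordinate $u$ by $(-1)^u$ gives a bijection $\phi:\mathbb F_{2^n}\to\{\pm1\}^n$. For $N\le2^n$, let $V$ consist of the first $N$ field elements in binary order.

For a polynomial $f\in\mathbb F_{2^n}[X]$ of degree less than $s$, define a graph $G_f$ on $V$. Distinct $x,y\in V$ are adjacent when
$$\bigl\langle\phi(f(x)),\phi(f(y))\bigr\rangle>\varepsilon n. \tag{2}$$

**Lemma 3.** We have $\alpha(G_f)\le e^{Jn+o(n)}$, uniformly in $f$ and $N$.

*Proof.* Vectors in $\{\pm1\}^n$ with inner product at most $\varepsilon n$ have Hamming distance at least $(1-\varepsilon)n/2>0$. So $\phi\circ f$ maps an independent set injectively onto a code with at least that minimum distance. Apply Theorem A with $\delta=(1-\varepsilon)/2$. ∎

Lemma 3 holds for every $f$, so the algorithm never needs to examine independent sets.

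**Lemma 4.** Let $v_1,\dots,v_s$ be independent and uniform in $\{\pm1\}^n$. The probability that $\langle v_i,v_j\rangle>\varepsilon n$ for all $i\ne j$ is at most $e^{-In}$.

*Proof.* Write $v_1+\dots+v_s=(Y_1,\dots,Y_n)$. The $Y_i$ are independent, and each is a sum of $s$ independent signs. The event implies
$$\sum_{i=1}^nY_i^2\ge sn+s(s-1)\varepsilon n=(1+c)sn. \tag{3}$$
Let $g$ be a standard Gaussian independent of the $Y_i$, and let $0<\lambda<1$. Using $\mathbb Ee^{ug}=e^{u^2/2}$ and $\cosh u\le e^{u^2/2}$, we get
$$\mathbb E\,e^{\lambda Y_i^2/(2s)}=\mathbb E\,e^{gY_i\sqrt{\lambda/s}}=\mathbb E\cosh^s\bigl(g\sqrt{\lambda/s}\bigr)\le\mathbb E\,e^{\lambda g^2/2}=(1-\lambda)^{-1/2}.$$
By Markov's inequality, (3) has probability at most $\bigl((1-\lambda)^{-1/2}e^{-\lambda(1+c)/2}\bigr)^n$. For $\lambda=c/(1+c)$ this equals $e^{-In}$. ∎

**Lemma 5.** If $N\le e^{In/s}$, then $G_f$ is $K_s$-free for at least a $1-1/s!$ fraction of the polynomials $f$ of degree less than $s$.

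*Proof.* Choose $f$ uniformly. By Lagrange interpolation, its values at any $s$ distinct points are independent and uniform. By Lemma 4, the expected number of $s$-cliques is at most $\binom Nse^{-In}\le1/s!$. ∎

**Lemma 6.** $I/(sJ)>E(s,c)$.

*Proof.* Put
$$x=\frac{1-\sqrt{1-\varepsilon^2}}2=\frac{\varepsilon^2}{2(1+\sqrt{1-\varepsilon^2})}.$$
Then
$$\frac{\varepsilon^2}4\le x\le\frac{\varepsilon^2}{4(1-\varepsilon^2)}.$$
Since $H(x)\le x\ln(e/x)$, it follows that
$$J\le\frac{\varepsilon^2}{2(1-\varepsilon^2)}\ln\frac{2\sqrt e}\varepsilon
<\frac{c^2}{2\bigl((s-1)^2-c^2\bigr)}\ln\frac{2\sqrt e\,s}c
\le\frac{c^2}{2s(s-2)}\ln\frac{2\sqrt e\,s}c.$$
Also $\ln(1+c)\le c-c^2/2+c^3/3$, so $I\ge\frac{c^2}4(1-2c/3)$. Dividing gives the claim. ∎

### The algorithm

By Lemma 6 we can fix positive rationals
$$a<\frac I{s\ln2},\qquad b>\frac J{\ln2},\qquad\text{with}\quad\frac ab>E(s,c).$$
Note that $a<1$. Given $t$, let $n$ be the largest integer with $2^{bn}<t$, and put $N=2^{\lfloor an\rfloor}$. Then $N=\Theta(t^{a/b})$, so $N\ge t^{E(s,c)}$ for large $t$.

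1. Find an irreducible binary polynomial of degree $n$ by exhaustive search, and use it to represent $\mathbb F_{2^n}$.
2. Run through the $2^{sn}$ polynomials $f$ of degree less than $s$. For each, test all $s$-subsets of $V$.
3. Output the first $f$ for which $G_f$ has no $s$-clique.

Lemma 5 shows that the search succeeds. For large $t$, Lemma 3 gives $\alpha(G_f)\le2^{bn}<t$.

Since $n=O(\log N)$, the running time $2^{sn}N^sn^{O(1)}$ is polynomial in $N$. The field and $f$ are described by $O(n)$ bits. From these, test (2) takes time $n^{O(1)}$.

### Comparison with $E_{\rm F}$

The asymptotic formula in Theorem 1 follows by substituting $c=1/\lceil\ln s\rceil$.

For the last assertion, note that $\mu_{s,d}\le\min(d-1,s/2)$ and $\rho_{s,d}>d-1$. For $s\ge8$, the maximum of $x/\log_2x$ on $[2,s/2]$ is attained at $s/2$. Hence $E_{\rm F}(s)\le s/(2\log_2(s/2))$. For $s\ge10^6$ we therefore have
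$$\frac{2E(s,1/10)}s>\frac{0.933}{\ln s+3.5}>\frac{0.694}{\ln s-0.694}>\frac{2E_{\rm F}(s)}s,$$
where the middle inequality holds because $\ln s>13$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We use the framework of [V], but place the points on a cubic hypersurface. This gives a Frobenius relation of length two, whereas the relations in [V] have length $\lceil\log_2s\rceil$.

The hypersurface contains linear subspaces, so some families of cliques have too large a dimension. We remove those cliques by forbidding a suitable initial segment of each.

### The selection theorem

A *flag* is a pair $(P,L)$ consisting of a column and a row with $LP=0$. Dimensions are taken over $K=\overline{\mathbb F}_2$.

The following is [V, Theorem 1.3], specialized to our setting. The $i$-th forbidden pattern is a clique whose flags lie in $Z_i$, its required edge is in positions $1,2$, and the ratio $m/b$ in [V] equals $\mu$.

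**Theorem B** (Verbeken). Let $\mathcal F\cong\mathbb A^\nu$ be a family of flags parametrized by polynomials over $\mathbb F_2$. Suppose that the matrix
$$B_{(P,L),(P',L')}=1-(L'P)^{2^h-1},$$
indexed by the $\mathbb F_{2^h}$-points of $\mathcal F$, has rank $O(\sigma^h)$. Let $0<\mu\le\nu$ be rational. Let $Z_i\subseteq\mathcal F^{v_i}$, with $v_i\ge2$, be finitely many constructible sets defined over $\mathbb F_2$ such that
$$\operatorname{codim}Z_i\ge\mu(v_i-1).$$
Then, for all large $h$ in some arithmetic progression, there is a strongly explicit graph on $\Theta(2^{\mu h})$ ordered vertices with independence number $O(\sigma^h)$. Each vertex $x$ carries a flag $(P_x,L_x)\in\mathcal F$, and:

1. every edge $x\prec y$ satisfies $L_yP_x=0$;
2. no clique, listed in increasing order, has its sequence of flags in any $Z_i$.

### The flags and their rank

Write $\mu=\mu_{s,d}$. The hypothesis $(2s+4)/3\le d\le s$ gives
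$$d\ge4,\qquad3\mu\le2(d-1),\qquad\text{and hence}\qquad\mu\le d-2. \tag{4}$$
Index the coordinates of $K^d$ by $0,\dots,d-1$, and define
$$\beta(x,y)=x_{d-1}y_0^2+\sum_{i=1}^{d-2}x_iy_i^2,\qquad S=\{P:P_0=1,\ \beta(P,P)=0\}.$$
Thus $S\cong\mathbb A^{d-2}$ consists of the vectors $(1,p_1,\dots,p_{d-2},\sum_i p_i^3)$.

Let $\mathcal F$ consist of the flags $(P,L)$ with $P\in S$ and $L_{d-1}=1$. The entries $L_1,\dots,L_{d-2}$ are free, and $LP=0$ determines $L_0$. So $\mathcal F\cong\mathbb A^{2d-4}$.

**Lemma 7.** The matrix $B$ has rank $O(\sigma_d^h)$.

*Proof.* We follow the word-counting argument of [V, §9]. Expand
$$(L'P)^{2^h-1}=\prod_{j=0}^{h-1}\sum_{i=0}^{d-1}(L'_iP_i)^{2^j}.$$
Every column of $B$ therefore lies in the span of the functions $\prod_jP_{w_j}^{2^j}$, where $w$ ranges over the words in $\{0,\dots,d-1\}^h$. The all-zero word gives the constant function.

On $S$ we have $P_{d-1}P_0^2=\sum_{i=1}^{d-2}P_iP_i^2$. A Frobenius power of this identity rewrites a word containing the consecutive letters $d-1,0$ as a sum of words with fewer letters $d-1$. So the words avoiding this pair suffice to span.

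Their number $u_h$ satisfies $u_0=1$, $u_1=d$ and $u_h=du_{h-1}-u_{h-2}$. Hence $u_h=O(\sigma_d^h)$. ∎

### Linear subspaces of the hypersurface

Call a subspace $W\subseteq K^d$ *isotropic* if $\beta(x,y)=0$ for all $x,y\in W$. Put $W^\perp=\{x:\beta(x,y)=0\text{ for all }y\in W\}$.

**Lemma 8.** Suppose $W$ contains a vector $P$ with $P_0=1$.

(a) If $W$ is not isotropic, then $\dim(S\cap W)\le\dim W-2$.

(b) If $W$ is isotropic, then $\dim W^\perp=d-\dim W$ and $\dim W\le d/2$.

*Proof.* (a) Suppose the bound fails. Then the cubic form $\beta(x,x)$ vanishes on the affine hyperplane $\{x\in W:x_0=1\}$. By homogeneity and density it vanishes on $W$. For $x,y\in W$ and all $\lambda\in K$ we get
$$0=\beta(x+\lambda y,x+\lambda y)=\lambda\beta(y,x)+\lambda^2\beta(x,y).$$
So $W$ is isotropic, a contradiction.

(b) The map $y\mapsto\beta(\cdot,y)$ is Frobenius-semilinear, and its kernel is spanned by the last basis vector $e_{d-1}$. Since $\beta(e_{d-1},P)=1$, this vector is not in $W$. As $K$ is perfect, the image of $W$ is a space of linear functionals of dimension $\dim W$. This gives the first claim. The second follows from $W\subseteq W^\perp$. ∎

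### Counting cliques

A *chain* of length $v$ is a sequence $(P_j,L_j)_{j\le v}$ in $\mathcal F$ with $L_jP_i=0$ for all $i\le j$. Put $R_j=\operatorname{span}(P_1,\dots,P_j)$ and $r_j=\dim R_j$. Then $r_j\le d-1$, because $L_j$ annihilates $R_j$.

The space $R_1$ is isotropic. Let $\ell$ be the last index for which $R_\ell$ is isotropic. The *type* of the chain is $(r_1,\dots,r_v;\ell)$. The chains of a given type form a constructible set defined over $\mathbb F_2$.

**Lemma 9.** The chains of a given type have codimension at least $\sum_{j=2}^vc_j$ in $\mathcal F^v$, where $c_j$ is given by this table.

| | $j\le\ell$ | $j>\ell$ |
|---|---|---|
| $r_j=r_{j-1}$ | $d-2$ | $d-1$ |
| $r_j=r_{j-1}+1$ | $2(r_j-1)$ | $r_j-1$ |

*Proof.* It suffices to show that, once the first $j-1$ flags are fixed, the possible $j$-th flags have codimension at least $c_j$ in $\mathcal F$.

Given $P_j$, the row $L_j$ annihilates $R_j$ and has last entry $1$. It therefore has at most $d-r_j-1$ free parameters instead of $d-2$. This contributes codimension $r_j-1$. We add the codimension of the possible points $P_j$ in $S$, which has dimension $d-2$.

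- If $r_j=r_{j-1}$ and $j\le\ell$, then $P_j\in S\cap R_{j-1}$. This set has dimension at most $r_j-1$, so we add $d-1-r_j$.
- If $r_j=r_{j-1}$ and $j>\ell$, then $R_{j-1}=R_j$ is not isotropic. By Lemma 8(a) we add $d-r_j$.
- If $r_j=r_{j-1}+1$ and $j\le\ell$, then $P_j$ lies in $W=R_{j-1}^\perp$. Lemma 8(b), applied to $R_{j-1}$ and $R_j$, gives $\dim W=d-r_j+1>d/2$. Since $P_1\in W$, Lemma 8(b) also shows that $W$ is not isotropic. So $\dim(S\cap W)\le d-r_j-1$, and we add $r_j-1$.
- In the remaining case we add nothing. ∎

Call a type of length $v$ *forbidden* if $2\le v\le s$ and its chains have codimension at least $\mu(v-1)$.

**Lemma 10.** Every chain of length $s$ has an initial segment of forbidden type.

*Proof.* Put $u=r_s$, $r=r_\ell$ and $m=\ell-r$. Thus $m$ counts the steps $2\le j\le\ell$ at which the rank does not increase. By Lemma 9, the type of the whole chain has codimension at least
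$$(s-u)(d-1)+\binom u2+\binom r2-m\ \ge\ \mu(s-1)+\binom r2-m.$$
Here we used $u(d-1)-\binom u2\le\binom d2$. If $m\le\binom r2$, the whole chain has forbidden type.

Otherwise $m\ge\binom r2+1\ge2(r-1)$, and $\ell\ge2$. By Lemma 9, the type of the first $\ell$ flags has codimension at least $m(d-2)+r(r-1)$. Subtracting $\mu(\ell-1)=\mu(m+r-1)$ leaves
$$m(d-2-\mu)+(r-1)(r-\mu).$$
For $r=1$ this is nonnegative by (4). For $r\ge2$ it is at least $(r-1)(2d-2-3\mu)$, which is again nonnegative by (4). So the first $\ell$ flags have forbidden type. ∎

Apply Theorem B with $\sigma=\sigma_d$, taking one set $Z_i$ for each forbidden type. The flags of an $s$-clique would form a chain, and every initial segment of a clique is a clique. By Lemma 10 the graph is therefore $K_s$-free.

Choose the largest available $h$ for which the independence bound is below $t$. The available $h$ have bounded gaps, so the graph has $\Omega(t^{\mu/\log_2\sigma_d})$ vertices. This proves the first assertion of Theorem 2.

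### Strict improvement for $s\ge16$

Let $d$ attain the maximum defining $E_{\rm F}(s)$, and write $\rho=\rho_{s,d}$. Since $k\ge4$, equation (1) gives
$$d-\rho\le\frac{d-2}{(d-1)^3}<\frac1d.$$
Hence
$$\rho>d-\frac1d>d-\frac1{\sigma_d}=\sigma_d. \tag{5}$$
It remains to show that this $d$ is admissible, that is, $3d\ge2s+4$.

If $d\le5$, then
$$\frac{\mu_{s,d}}{\log_2\rho}<\frac{d-1}{\log_2(d-1)}\le2\le\frac{\mu_{s,s}}{\log_2s}\le E_{\rm F}(s).$$
So $d\ge6$.

Suppose $3d\le2s+3$. Then $d<s$, and $D=2s-d$ satisfies $D\ge\max(32-d,\,2d-3)$. By (5) we have these lower bounds.

| range of $d$ | $D$ | $1-1/\ln\rho$ |
|---|---|---|
| $6\le d\le8$ | $24$ | $0.42$ |
| $9\le d\le11$ | $21$ | $0.53$ |
| $d\ge12$ | $2d-3$ | $0.59$ |

In each case $D(1-1/\ln\rho)>d$. Also, by (5),
$$\ln(d+1)-\ln\rho\le\frac{d+1-\rho}\rho<\frac1{d-1}.$$
Therefore
$$\frac{\ln(d+1)}{\ln\rho}<\frac d{d-1}\Bigl(1-\frac{1-1/\ln\rho}d\Bigr)<\frac d{d-1}\Bigl(1-\frac1D\Bigr)=\frac{\mu_{s,d+1}}{\mu_{s,d}}.$$
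Since $\rho_{s,d+1}\le d+1$, this contradicts the choice of $d$. So $d$ is admissible, and (5) gives $\mu_{s,d}/\log_2\sigma_d>E_{\rm F}(s)$.

Finally, $\mu_{16,13}=38/5$ and $\sigma_{13}=(13+\sqrt{165})/2$, which give the exponent $2.05860\ldots$. This proves Theorem 2. ∎

## References

- [AP] N. Alon and P. Pudlák, Constructive lower bounds for off-diagonal Ramsey numbers, *Israel J. Math.* 122 (2001), 243–251.
- [AS] N. Alon and M. Szegedy, Large sets of nearly orthogonal vectors, *Graphs Combin.* 15 (1999), 1–4.
- [B] D. Bradač, Off-diagonal Ramsey numbers, arXiv:2605.28793.
- [HMMW] I. Haviv, S. Mattheus, A. Milojević and Y. Wigderson, Larger nearly orthogonal sets over finite fields, arXiv:2404.01057.
- [IM] F. Ihringer and S. Mattheus, An improved algebraic construction for Ramsey numbers, arXiv:2608.21769.
- [KPR] A. Kostochka, P. Pudlák and V. Rödl, Some constructive bounds on Ramsey numbers, *J. Combin. Theory Ser. B* 100 (2010), 439–445.
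- [MRRW] R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities, *IEEE Trans. Inform. Theory* 23 (1977), 157–166.
- [MSX] J. Ma, W. Shen and S. Xie, An exponential improvement for Ramsey lower bounds, arXiv:2507.12926.
- [N] M. Naor, Constructing Ramsey graphs from small probability spaces, IBM Research Report, 1992.
- [PR] P. Pudlák and V. Rödl, Pseudorandom sets and explicit constructions of Ramsey graphs, Technical Report TR-2004-017, Emory University, 2004.
- [V] B. Verbeken, Polynomial families of incident flags and explicit off-diagonal Ramsey graphs, arXiv:2610.06081.
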